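\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\Oh}{\mathbb O}
\newcommand{\Nat}{\mathbb N}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\upset}{{\uparrow}}
\newcommand{\dnset}{{\downarrow}}
\newcommand{\node}{\mathsf{node}}

\begin{document}
\title{Domain Logic with Fixed Points:\\ Completeness and a Trichotomy of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky's domain logic gives, for each type of a denotational metalanguage, a complete axiomatisation of the compact-open subsets of the corresponding domain. We extend his completeness theorem to formulae with arbitrarily alternating least and greatest fixed points. All the types of his metalanguage are covered, including function spaces, upper and lower powerdomains, and recursive types.
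\begin{itemize}
\item A single cut-free calculus with non-wellfounded proofs is sound and complete at every type.
\item At the \emph{tame} types, described by a syntactic condition, finite cyclic proofs suffice and entailment is decidable.
\item At every other type, entailment is $\Pi^0_1$-complete already for least fixed points, so there is no complete effective axiomatisation. With both fixed points it is $\Pi^0_1$-complete or $\Pi^1_2$-complete, according to a second syntactic condition.
\end{itemize}
In particular, the domain $\mu$-calculus is undecidable. Its full version over the domain of the lazy $\lambda$-calculus is $\Pi^1_2$-complete.
\end{abstract}

\section{Introduction}

The aim of this paper is to carry the central theorem of Abramsky's thesis \cite{Abr87} over to properties defined by fixed points, and to determine exactly when this can be done with finite proofs.

\subsection{Background}

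\subsubsection*{Compact opens vs.\ fixed points}
Abramsky attaches to each type $\sigma$ a Scott domain $\D(\sigma)$ and a propositional language $L(\sigma)$. He axiomatises entailment in $L(\sigma)$ completely, and deduces that the resulting lattice is the Stone dual of $\D(\sigma)$ \cite[Theorems 4.2.4, 4.2.5]{Abr87}. The extension to SFP domains is in \cite{Abr91}. These formulae denote compact-open sets, so they cannot say ``eventually'' or ``infinitely often''. Chapter~7 of the thesis proposes adding operators $\mu$ and $\nu$, and leaves the theory of the extended logic open.

\subsubsection*{The domain $\mu$-calculus}
Zhang \cite{Zha91} set up the calculus with least fixed points. In \cite{Zha03} he obtained decidability for fragments of the part without function spaces or powerdomains. To our knowledge, decidability and effective axiomatisability have remained open for the whole language of types.

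\subsubsection*{Infinitary vs.\ finitary systems}
Bonsangue and Kok \cite{BK03}, and Riba and Kejikian \cite{RK25}, give complete systems for saturated properties, using infinite formulae and rules with infinitely many premises. Riba and Donadille \cite{RD26} give a finitary system which derives all true \emph{open} specifications of programs in a polarised logic without fixed-point alternation. Our subject is entailment between arbitrary fixed-point formulae.

From the modal $\mu$-calculus we borrow the trace condition and the use of games in completeness proofs \cite{SE89,NW96}. Labelled sequents are also a familiar device \cite{Neg05}. What is particular to domains is the following. The values $f(b)$ of a function cannot be chosen independently, since $f$ is monotone. A calculus must therefore keep track of \emph{posets} of elements, and everything depends on whether these posets stay bounded.

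\subsection{Overview}

Our types are the closed expressions of the grammar of \cite[Section 4.2]{Abr87}:
\[
\sigma ::= \mathbf 1\mid\sigma\times\tau\mid\sigma\to\tau\mid\sigma\oplus\tau\mid(\sigma)_\bot\mid P_u\sigma\mid P_l\sigma\mid t\mid\rec t.\sigma .
\]
Here $\oplus$ is coalesced sum, and we write $\Oh=(\mathbf 1)_\bot$. We identify a recursive type with its unfolding, and degenerate types such as $\rec t.t$ with $\mathbf 1$. Each type then has a head constructor.

Draw an edge from a type to each argument of its head constructor, except that there is no edge from $\rho\to\tau$ to $\rho$. Only finitely many types are reachable from a given one. An edge is \emph{direct} if its source is not a powerdomain type. A type is \emph{trivial} if its domain has one point. An arrow type $\rho\to\tau$ is \emph{proper} if $\rho$ and $\tau$ are both non-trivial.

\begin{definition}
A \emph{class} is a maximal set of non-trivial types which are mutually reachable by direct edges. A class is \emph{wild} if it contains a proper arrow type lying on a cycle of direct edges. A wild class is \emph{fertile} if it contains one of the following, and \emph{barren} otherwise:
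\begin{itemize}
\item a lifted type;
\item a product of two non-trivial types;
\item a type $\rho\to\tau$ such that $\D(\rho)$ has no greatest element.
\end{itemize}
A type is \emph{tame} if no wild class is reachable from it (by edges of either kind), \emph{fertile} if a fertile class is reachable, and \emph{barren} in the remaining case.
\end{definition}

It is decidable which case holds (Lemma~\ref{shape}). Let $L_{\mu\nu}(\sigma)$ be the extension of $L(\sigma)$ by $\mu$ and $\nu$, defined in Section~3, and let $L_\mu(\sigma)$ be its $\nu$-free part.

\begin{theorem}[Main Theorem]\label{main}
The calculus of Section~3 is sound and complete for entailment in $L_{\mu\nu}(\sigma)$, for every type $\sigma$. If $\sigma$ is tame, every valid entailment has a finite cyclic proof. The set of valid entailments at $\sigma$ has the following degree:
\begin{center}
\begin{tabular}{|l|c|c|}\hline
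$\sigma$ & $L_\mu(\sigma)$ & $L_{\mu\nu}(\sigma)$\\ \hline
tame & decidable & decidable\\
barren & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
fertile & $\Pi^0_1$-complete & $\Pi^1_2$-complete\\ \hline
\end{tabular}
\end{center}
Hence each of the two logics has a sound and complete recursively enumerable proof system at $\sigma$ if and only if $\sigma$ is tame.
\end{theorem}

\subsubsection*{Examples}
Every type without arrows is tame, and tame types are closed under all the constructors. This covers functionals of any order over streams and trees. The types $\rec t.(t\to\Oh)\to\Oh$ and $\rec t.P_l(t\to(t)_\bot)$ are tame as well. The type $\rec t.\Oh\oplus(\Oh\to t)$ is barren. The type $\rec t.(t\to t)_\bot$ of the lazy $\lambda$-calculus \cite[Chapter~6]{Abr87} is fertile.

\subsubsection*{Organization}
Section~2 collects the facts on domains that we need. Section~3 presents the calculus and proves it sound and complete. Section~4 gives the upper bounds for tame and barren types, and Section~5 the lower bounds. Section~6 treats fixed points to the left of an arrow.

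\section{Background: Domains}

The elements of $\D(P_l\tau)$ are the non-empty Scott-closed subsets of $\D(\tau)$, ordered by $\subseteq$. Those of $\D(P_u\tau)$ are the non-empty compact upper sets, ordered by $\supseteq$. Along each direct edge we have certain partial maps, called \emph{selectors}:
\begin{center}
\begin{tabular}{|l|l|l|}\hline
type & selector & action\\ \hline
$\sigma_1\times\sigma_2$ & $i\in\{1,2\}$ & $(d_1,d_2)\mapsto d_i$\\
$\sigma_1\oplus\sigma_2$ & $i\in\{1,2\}$ & $\mathsf{in}_i\,d\mapsto d$, all other elements $\mapsto\bot$\\
$(\tau)_\bot$ & $\mathsf{down}$ & $\mathsf{up}\,d\mapsto d$, undefined at $\bot$\\
$\rho\to\tau$ & finite $b\in\D(\rho)$ & $f\mapsto f(b)$\\ \hline
\end{tabular}
\end{center}
Each selector $m$ is continuous on an open domain, and $m(\bot)$ is $\bot$ or undefined. It has a continuous \emph{section} $s$, with $m\circ s=\mathrm{id}$: pair with $\bot$, inject, lift, or form the constant function.

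Let $\pi_0$ be the constant map $\bot$ at each type, and obtain $\pi_{n+1}$ by applying the head constructor to the maps $\pi_n$. It is standard that these are increasing projections with finite images, whose supremum is the identity \cite{AJ94}. The \emph{rank} of a finite element $e$ is the least $n$ with $\pi_ne=e$.

The \emph{parts} of $e$ are its images under the selectors, and all its values if it is a function. At types $P_l\tau$ and $P_u\tau$ they are its finitely many maximal and minimal members respectively. Only $\bot$ has rank $0$, and the parts of an element of rank $n+1$ are finite of rank at most $n$. Finite elements are named by the consistent prime normal forms of \cite[Sections 3.4, 4.2]{Abr87}. From these names one computes order, consistency, joins and parts.

\begin{lemma}\label{shape}
(i) A type is non-trivial iff a lifted type is reachable from it.

(ii) $\D(\sigma)$ has no greatest element iff a sum of two non-trivial types is reachable from $\sigma$ without using an edge out of a $P_l$ type. In that case $\D(\sigma)$ has two inconsistent finite elements.
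\end{lemma}
\begin{proof}
(i) Lifted types are non-trivial, and non-triviality passes backwards along edges by means of sections and the maps $d\mapsto\dnset d$, $d\mapsto\upset d$. Conversely, a finite element $e\ne\bot$ of a type which is not lifted has a part different from $\bot$. Now use induction on rank.

(ii) Such a sum has two inconsistent elements. Sections and $d\mapsto\upset d$ preserve inconsistency, and inconsistent elements of a Scott domain have inconsistent finite approximants. If no such sum is reachable, define elements $\top$ of the types concerned by simultaneous recursion. According to the head constructor, take $\bot$, $(\top,\top)$, $\lambda x.\top$, $\mathsf{in}_i\top$ (where the other summand is trivial), $\mathsf{up}\,\top$, $\upset\top$, or the whole of $\D(\tau)$ at $P_l\tau$. By induction on rank, every finite element is below $\top$.
\end{proof}

\section{Domain Logic with Fixed Points}

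\subsection{Syntax and Semantics}

Formulae and variables $p$ are typed in the evident way. Index sets are finite.
\[
\phi::= p\mid\textstyle\bigwedge_{i\in I}\phi_i\mid\bigvee_{i\in I}\phi_i\mid\md m\phi\mid\Diamond\phi\mid\Box\phi\mid\mu p.\phi\mid\nu p.\phi .
\]
The \emph{modalities} are $\md m$ for each selector $m$, $\Diamond$ at types $P_l\tau$, and $\Box$ at types $P_u\tau$. We require formulae to be \emph{guarded}: a modality stands between each bound variable and its binder. The usual effective transformation \cite{Koz83} shows that this loses nothing. $L_{\mu\nu}(\sigma)$ is the set of closed formulae of type $\sigma$.

Formulae denote upper sets. The connectives are intersection and union, $\mu$ and $\nu$ are the least and greatest fixed points, and
\[
\sem{\md m\phi}=m^{-1}\sem\phi,\quad
\sem{\Diamond\phi}=\{X: X\cap\sem\phi\neq\varnothing\},\quad
\sem{\Box\phi}=\{X: X\subseteq\sem\phi\}.
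\]
We write $d\models\phi$ for $d\in\sem\phi$. The entailment $\phi\le\psi$ is \emph{valid} if $\sem\phi\subseteq\sem\psi$.

Abramsky's generators are recovered as follows:
\[
(\phi\times\psi)=\md1\phi\wedge\md2\psi,\qquad
(\phi\oplus f)=\md1\phi,\qquad (f\oplus\psi)=\md2\psi,
\]
\[
(\phi)_\bot=\md{\mathsf{down}}\phi,\qquad
(\theta\to\psi)=\textstyle\bigwedge_i\md{b_i}\psi\quad\text{where }\theta\in L(\rho),\ \sem\theta=\bigcup_i\upset b_i .
\]
So $L_{\mu\nu}$ is his language with fixed points allowed everywhere except in the antecedents $\theta$, which remain compact-open.

\begin{lemma}\label{finite}
It is decidable whether a finite element satisfies a formula. Formulae of $L_\mu$ denote open sets. Hence validity in $L_\mu(\sigma)$ is $\Pi^0_1$.
\end{lemma}
\begin{proof}
The map sending an upper set $U$ to the truth value of $\bot\in U$ preserves all unions and intersections. It sends $\mathsf{down}^{-1}U$ to false, and is unaffected by the other modalities. So $\bot\models\phi$ is decided by evaluating a fixed-point expression in the two-element lattice. For finite $e\neq\bot$, unfold $\phi$ into a lattice combination of formulae beginning with modalities; this is possible by guardedness. Their truth at $e$ is determined by finitely many questions about parts of $e$, which have smaller rank.

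All connectives and modalities preserve openness and directed unions of open sets (for $\Box$, by compactness). Hence least fixed points are open. An inclusion between open sets can be tested on finite elements.
\end{proof}

Our semantics is that of the modal $\mu$-calculus on a Kripke frame, namely the disjoint union of the domains, with the selectors and membership as relations. (Upper sets form a complete sublattice of the powerset, so the fixed points agree.) We can therefore use the \emph{evaluation game}, whose positions are pairs $(d,\phi)$.
\begin{itemize}
\item Verifier chooses disjuncts, and chooses a member of $d$ at $\Diamond$.
\item Falsifier chooses conjuncts, and chooses a member of $d$ at $\Box$.
\item From $(d,\md m\phi)$ play moves to $(m(d),\phi)$. Verifier loses if $m(d)$ is undefined.
\item A fixed-point formula $\eta p.\phi$ is unfolded to $\phi[\eta p.\phi/p]$.
\end{itemize}
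A player who cannot move loses. A fixed-point formula of length $n$ has \emph{priority} $2n$ if it begins with $\nu$, and $2n+1$ if it begins with $\mu$. Verifier wins an infinite play if the least priority unfolded infinitely often is even. We use the standard adequacy theorem \cite{SE89,EJ91}:
\begin{quote}
Verifier has a positional strategy which wins from all $(d,\phi)$ with $d\models\phi$, and Falsifier has one which wins from all other positions.
\end{quote}

\subsection{Axiomatisation}

It is not enough to add unfolding and Park's induction rule to Abramsky's axioms. At the flat natural numbers $\rec t.\Oh\oplus t$, let $\mathit{even}=\mu p.\,\overline0\vee\md2\md2p$. Then $\mathit{even}\wedge\md2\mathit{even}\le f$ is valid. Now adjoin a point $\infty=\mathsf{in}_2\infty$. Interpret formulae in the complete lattice of those upper sets which are finite or contain $\infty$. The axioms and Park's rule hold there, but both conjuncts contain $\infty$. We therefore use a different kind of system.

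A \emph{sequent} $P;\Gamma\vdash\Delta$ consists of a finite poset $P$ of typed \emph{labels}, in which comparable labels have the same type, and finite sets $\Gamma,\Delta$ of well-typed labelled formulae $a:\phi$. A \emph{valuation} is a monotone map $x$ assigning to each label an element of its type. It \emph{refutes} the sequent if $x(a)\models\phi$ for all $a:\phi$ in $\Gamma$ and for no $a:\phi$ in $\Delta$. We identify $\phi\le\psi$ with the sequent $\{a\};\,a:\phi\vdash a:\psi$.

\subsubsection*{Logical Rules}
These leave $P$ unchanged.
\[
\frac{\Gamma,\{a:\phi_i\}_{i\in I}\vdash\Delta}{\Gamma,a:\bigwedge_{I}\phi_i\vdash\Delta}\qquad
\frac{\{\Gamma,a:\phi_i\vdash\Delta\}_{i\in I}}{\Gamma,a:\bigvee_{I}\phi_i\vdash\Delta}\qquad
\frac{\Gamma,a:\phi[\eta p.\phi/p]\vdash\Delta}{\Gamma,a:\eta p.\phi\vdash\Delta}
\]
\[
\frac{\{\Gamma\vdash a:\phi_i,\Delta\}_{i\in I}}{\Gamma\vdash a:\bigwedge_{I}\phi_i,\Delta}\qquad
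\frac{\Gamma\vdash\{a:\phi_i\}_{i\in I},\Delta}{\Gamma\vdash a:\bigvee_{I}\phi_i,\Delta}\qquad
\frac{\Gamma\vdash a:\phi[\eta p.\phi/p],\Delta}{\Gamma\vdash a:\eta p.\phi,\Delta}
\]
The \emph{successors} of the principal formula are the formulae displayed in the premise. Every other formula is its own successor. There is also a rule of \emph{weakening}, whose premise is obtained by deleting some labels, together with their formulae, and renaming the rest.

\subsubsection*{The Step Rule}
This applies when every formula begins with a modality. Write $P_\sigma$ for the labels of type $\sigma$. For each arrow type $\rho\to\tau$ present, choose a finite set $A$ of finite elements of $\D(\rho)$. It must contain $\bot$ and every $b$ such that a formula of this type in the sequent begins with $\md b$, and it must be closed under existing joins.

A \emph{shape} is a poset of new labels, formed as follows from the labels $a\in P_\sigma$ of each non-trivial type $\sigma$. The only freedom lies in the choice of the upper sets.
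\begin{center}
\begin{tabular}{|l|l|}\hline
$\sigma$ & new labels\\ \hline
$\sigma_1\times\sigma_2$ & $(a,1)$ and $(a,2)$\\
$\sigma_1\oplus\sigma_2$ & $(a,i)$ for $a\in U_i$, where $U_1,U_2\subseteq P_\sigma$ are disjoint upper sets\\
$(\tau)_\bot$ & $(a,\mathsf{down})$ for $a\in U$, where $U\subseteq P_\sigma$ is an upper set\\
$\rho\to\tau$ & $(a,b)$ for $b\in A$\\
$P_l\tau$ & $(a,*)$, and $(a,\phi)$ for each $a:\Diamond\phi$ in $\Gamma$\\
$P_u\tau$ & $(a,*)$, and $(a,\phi)$ for each $a:\Box\phi$ in $\Delta$\\ \hline
\end{tabular}
\end{center}
In the first three rows, $(a,m)\le(a',m')$ iff $a\le a'$ and $m=m'$. In the fourth we use the product order. In the last two, distinct labels are incomparable. Each new label has the type at the end of the corresponding edge.

Formulae of non-trivial type have the following successors, always on the same side of $\vdash$.
\begin{itemize}
\item $a:\md m\phi$ has the successor $(a,m):\phi$, provided $(a,m)$ is a new label.
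\item $a:\Diamond\phi$ in $\Gamma$, or $a:\Box\phi$ in $\Delta$, has the successor $(a,\phi):\phi$.
\item $a:\Diamond\phi$ in $\Delta$ has the successors $(c,z):\phi$ for all new $(c,z)$ with $c\le a$.
\item $a:\Box\phi$ in $\Gamma$ has the successors $(c,z):\phi$ for all new $(c,z)$ with $c\ge a$.
\end{itemize}
A formula without successors is \emph{settled}; this includes all formulae of trivial type. The shape is \emph{admissible} if $\bot$ satisfies all the settled formulae of $\Gamma$ and none of those of $\Delta$. This is decidable by Lemma~\ref{finite}. The Step rule has one premise for each admissible shape, consisting of the new labels and all the successors.

\begin{definition}
A \emph{trace} along an infinite branch of a tree of rule instances is an infinite sequence of successors starting at the root. It is \emph{good} if it passes through infinitely many unfoldings, and the least priority unfolded infinitely often is odd (for a trace on the left) or even (for a trace on the right). A \emph{proof} is a possibly infinite tree of rule instances in which every infinite branch has a good trace. A \emph{cyclic proof} is a finite graph whose unravelling is a proof.
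\end{definition}

Each rule has finitely many premises. It is decidable whether a finite graph is a cyclic proof, since the trace condition is an inclusion between $\omega$-regular languages.

\subsection{Soundness and Completeness}

We can now state the main result of the section.

\begin{theorem}[Soundness and Completeness]\label{complete}
For every type $\sigma$ and all $\phi,\psi\in L_{\mu\nu}(\sigma)$, the entailment $\phi\le\psi$ has a proof iff it is valid.
\end{theorem}

Fix the two positional strategies of the adequacy theorem.

\begin{lemma}[Descent]\label{descent}
If $x$ refutes the conclusion of a rule, then some premise is refuted by a valuation $y$ with the following property. Whenever $a':\phi'$ is a successor of $a:\phi$, the passage from $(x(a),\phi)$ to $(y(a'),\phi')$ is idle if the rule does not act on $a:\phi$, and otherwise is a move consistent with the winner's strategy.
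\end{lemma}
\begin{proof}
Such moves preserve the winner, so the stated property implies that $y$ refutes the premise. For the logical rules take $y=x$, and let the strategy choose the premise if there is a choice. For weakening, restrict $x$.

For Step, take $U_i=\{a: i(x(a))\neq\bot\}$ at sums and $U=\{a:x(a)\ne\bot\}$ at lifted types. Each settled formula then has the same truth value at $x(a)$ as at $\bot$, so the shape is admissible. Put $y(a,m)=m(x(a))$, which is monotone. At powerdomain types, let $y(a,\phi)$ be the member of $x(a)$ chosen by the winner's strategy, and let $y(a,*)$ be any member of $x(a)$. The remaining successors correspond to moves of the loser. These are legal because $y(c,z)\in x(c)\subseteq x(a)$, for $c\le a$ at $P_l$ and for $c\ge a$ at $P_u$.
\end{proof}

Soundness follows. In a proof of an invalid entailment, the Lemma yields an infinite branch. Each trace on it with infinitely many unfoldings is a play, won by Verifier if the trace is on the left and by Falsifier if it is on the right. So no trace is good, a contradiction.

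For completeness, fix an entailment. The formulae obtainable from it by taking successors form a finite set. For each reachable arrow type, fix the least set $A$ which serves for all of them.

A sequent is \emph{connected} if its poset is non-empty and connected. All its labels then have the same type. Every sequent is the disjoint union of its connected \emph{components}. A \emph{round} applies logical rules until every formula begins with a modality, and then applies Step. It terminates because, by guardedness, each logical rule decreases the number of connectives and binders outside the scope of modalities. The leaves of the round are the \emph{outcomes} of the sequent.

We fix the order of the logical rules computably for each connected sequent up to renaming, and treat components one after another. Then an outcome of a sequent is just a choice of an outcome for each component.

\begin{definition}
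A \emph{refutation} of the entailment is a tree of connected sequents with the entailment at its root, such that:
\begin{enumerate}
\item each node is assigned one of its outcomes, and has the components of that outcome as its children;
\item no infinite path carries a good trace.
\end{enumerate}
\end{definition}

If the entailment is invalid, repeated use of Lemma~\ref{descent} produces a refutation, together with a refuting valuation at each node. We call these refutations \emph{canonical}.

\begin{lemma}[Countermodels]\label{counter}
An entailment which has a refutation is invalid.
\end{lemma}
\begin{proof}
Take the labels of different nodes to be distinct. For each label $a$, consider the equation appropriate to its type:
\[
x(a)=\begin{cases}
\bot&\text{trivial types,}\\
(x(a,1),x(a,2))&\text{products,}\\
\mathsf{in}_i\,x(a,i)\text{ if }a\in U_i,\ \bot\text{ if }a\notin U_1\cup U_2&\text{sums,}\\
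\mathsf{up}\,x(a,\mathsf{down})\text{ if }a\in U,\ \bot\text{ otherwise}&\text{lifted types,}\\
\lambda d.\,x\big(a,\bigsqcup(A\cap\dnset d)\big)&\text{arrow types,}\\
\dnset\{x(c,z):c\le a\}&P_l\tau,\\
\upset\{x(c,z):c\ge a\}&P_u\tau.
\end{cases}
\]
If $x$ is monotone at each node, the right-hand sides are elements of the correct domains and are monotone in $a$. They are also continuous in $x$. So the system has a least solution $x$ in the product, over all nodes, of the cpos of valuations. It satisfies $m(x(a))=x(a,m)$ for each new label $(a,m)$. Moreover, each settled formula at $a$ has the same truth value at $x(a)$ as at $\bot$.

Let $a:\phi$ be the left formula at the root. Verifier plays from $(x(a),\phi)$ while following a trace. She ensures that when the trace is at $c:\xi$, the position is $(d,\xi)$ for some $d\sqsupseteq x(c)$.
\begin{itemize}
\item At a disjunction she copies the choice made in the round. At a conjunction or an unfolding, the trace can follow the play.
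\item If $\xi$ is settled, then $d\models\xi$ by admissibility, and she switches to a winning strategy.
\item At $\md m\xi'$, the element $m(d)$ is defined and lies above $x(c,m)$.
\item At $\Diamond\xi'$ she chooses $x(c,\xi')\in x(c)\subseteq d$.
\item At $\Box\xi'$, Falsifier's choice lies in $d\subseteq x(c)$. So it is above $x(c',z)$ for some $c'\ge c$, and the trace moves to $(c',z):\xi'$.
\end{itemize}
An infinite play of this kind follows a trace which unfolds infinitely often and is not good. Hence she wins, and $x(a)\models\phi$.

For the right formula, Falsifier proceeds in the same way, ensuring $d\sqsubseteq x(c)$. A settled formula fails at $x(c)$, hence at $d$. At $\md m\xi'$, the element $m(d)$ is undefined or below $x(c,m)$. At $\Box\xi'$ he chooses $x(c,\xi')\in x(c)\subseteq d$. At $\Diamond\xi'$, Verifier's choice is below $x(c',z)$ for some $c'\le c$. So he wins, and $x$ refutes the root.
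\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Only completeness remains. Iterate rounds from the entailment, without weakening. If the resulting tree has an infinite branch without a good trace, then splitting the sequents on this branch into components gives a refutation. So, by Lemma~\ref{counter}, the tree is a proof whenever the entailment is valid.
\end{proof}

This tree is computable, and the entailment is valid iff every infinite branch of it has a good trace. Hence:

\begin{corollary}\label{upper}
Validity in $L_{\mu\nu}(\sigma)$ is $\Pi^1_2$.
\end{corollary}

\begin{corollary}[Stone Duality]
The Lindenbaum algebra of $L_{\mu\nu}(\sigma)$ is isomorphic to the lattice of definable upper subsets of $\D(\sigma)$. The map $d\mapsto\{\phi\in L_\mu(\sigma):d\models\phi\}$ is an order isomorphism from $\D(\sigma)$ onto those prime filters of $L_\mu(\sigma)$ which are generated by their members in $L(\sigma)$.
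\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{complete}. The filter of $d$ is generated as stated because formulae of $L_\mu$ denote open sets. Conversely, the restriction of a prime filter to $L(\sigma)$ is the theory of a unique $d$, and this correspondence is an order isomorphism \cite[Theorem 4.2.5]{Abr87}.
\end{proof}

\section{Tame and Barren Types}

We keep the entailment and the sets $A$ fixed. Let $k\geq1$ bound the cardinalities of these sets. The \emph{size} $|S|$ of a sequent is its number of labels. Up to renaming there are finitely many sequents of each size. If $S$ is connected and $S'$ is a component of one of its outcomes, then the type of $S'$ is reached from that of $S$ by one edge, and
\begin{equation}\label{size}
|S'|\le\begin{cases}1&\text{if $S$ has a powerdomain type,}\\ k|S|&\text{if $S$ has a proper arrow type,}\\ |S|&\text{otherwise.}\end{cases}
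\end{equation}

For $N\ge1$, the game $G_N$ is played on the connected sequents of size at most $N$, starting from the entailment. Refuter chooses an outcome all of whose components have size at most $N$. Prover then chooses one of the components. A player who cannot move loses, and Prover wins an infinite play iff it carries a good trace. Thus a winning strategy for Refuter is a refutation whose nodes all have size at most $N$.

The arena is finite. The winning condition is $\omega$-regular, since an automaton can guess the trace. By the theorem of B\"uchi and Landweber \cite{BL69}, one of the players in such a game has a finite-memory winning strategy, and the winner and the strategy can be computed.

\begin{theorem}[Finite Completeness]\label{tame}
If $\sigma$ is tame, then validity in $L_{\mu\nu}(\sigma)$ is decidable, and every valid entailment has a cyclic proof.
\end{theorem}
\begin{proof}
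Let $r$ proper arrow types be reachable from $\sigma$, and put $N=k^r$. A path of direct edges meets each of them at most once. So by (\ref{size}), the restriction on Refuter in $G_N$ never comes into force. If Refuter wins, the entailment is invalid by Lemma~\ref{counter}.

If Prover wins, form a finite graph on the pairs (sequent, memory state) reachable under his strategy. Expand each pair by its round, and weaken each outcome to the component he chooses. Infinite paths in this graph are plays which he wins. So the graph is a cyclic proof, and the entailment is valid.
\end{proof}

At barren types we no longer have a bound $N$ in advance, but we shall show that each invalid entailment has one.

\begin{lemma}\label{thin}
No infinite path of a canonical refutation eventually stays in a barren class.
\end{lemma}
\begin{proof}
A barren class consists of sums, products with a trivial factor, and arrow types whose argument domain has a greatest element $\top$. Every cycle in it contains a sum, since otherwise no lifted type would be reachable from the cycle.

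Suppose a path stays in the class. By K\"onig's Lemma there are labels $a_{j+1}=(a_j,m_j)$ along it, with values $d_{j+1}=m_j(d_j)$. At sums, Lemma~\ref{descent} only creates labels with values different from $\bot$. Since selectors preserve $\bot$, every $d_j$ is different from $\bot$.

Let $m_j'$ be evaluation at $\top$ at arrow types, and $m_j$ at the other types. Take a finite $e_0$ with $\bot\ne e_0\sqsubseteq d_0$, and put
\[
d_0'=d_0,\qquad d'_{j+1}=m'_j(d'_j),\qquad e_{j+1}=m'_j(e_j).
\]
Then $d_j,e_j\sqsubseteq d_j'$. We claim that $e_j\neq\bot$ implies $e_{j+1}\ne\bot$. This is clear at products and arrows. At a sum, $e_j$ and $d_j$ have a common upper bound, so they lie in the same summand. This is the one selected by $m_j$, because $d_{j+1}\ne\bot$. Thus the ranks of the $e_j$ decrease for ever, which is impossible.
\end{proof}

\begin{theorem}\label{barren}
If $\sigma$ is barren, then validity in $L_{\mu\nu}(\sigma)$ is $\Pi^0_1$.
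\end{theorem}
\begin{proof}
It suffices to show that an invalid entailment has a refutation of bounded size. Invalidity is then equivalent to ``Refuter wins $G_N$ for some $N$'', which is $\Sigma^0_1$.

Let $T$ be a canonical refutation. Call the children of nodes of powerdomain type \emph{resets}; they have size $1$. A \emph{segment} is defined like a refutation, except that its root may be any connected sequent, and it is cut off at the first resets after the root. These resets are its \emph{exits}. Each node of $T$ is the root of a segment of $T$.

The \emph{summary} of a finite path is the set of triples $(\xi,n,\xi')$ such that some trace along it leads from the labelled formula $\xi$ to $\xi'$, with least unfolded priority $n$. Here $n=\infty$ if there is no unfolding, and $\xi,\xi'$ are recorded with their side. The summary of a concatenation is determined by the summaries of its pieces. Likewise, if an infinite path is cut into finite pieces, their summaries determine whether it has a good trace.

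The \emph{profile} of a segment consists of its root sequent and the set of all pairs (sequent at an exit, summary of the path to that exit). For each root sequent there are finitely many profiles.

\emph{Claim. The segment at each node $v$ of $T$ has the same profile as some segment of bounded size.}

We argue by induction on the number of types reachable by direct edges from the type of $v$. If that type is trivial, $v$ has no children. Otherwise let $T_0$ be the initial part of the segment formed by the nodes, other than exits, whose types are in the same class as that of $v$. If the class is wild, $T_0$ is finite by Lemma~\ref{thin} and K\"onig's Lemma. If it is not wild, sizes do not increase within $T_0$, by (\ref{size}). In both cases the nodes of $T_0$ and their children have bounded size.

So the segments at those children which are neither exits nor in $T_0$ have only finitely many profiles. By the induction hypothesis, choose one bounded segment for each of these profiles, and substitute it at all such children. The result is bounded and has the same profile as before. Each of its infinite paths lies in $T_0$ or ends inside a substituted segment, and so has no good trace. This proves the Claim.

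Only finitely many profiles occur at the root and the resets of $T$. Choose one bounded segment for each, and build a new tree as follows. Begin with the segment chosen for the root. Each of its exits has the same sequent and summary as some exit $v$ of the original segment. Continue there with the segment chosen for $v$, and so on. The new tree has bounded size. A path with finitely many resets ends inside one segment. A path with infinitely many has the same sequence of summaries as a path of $T$. In neither case is there a good trace, so the new tree is a refutation.
\end{proof}

\section{Limitative Results}

If an edge leads from $\sigma$ to $\tau$ and $M$ is a modality along it, then $M\phi\le M\psi$ is valid at $\sigma$ iff $\phi\le\psi$ is valid at $\tau$. Indeed, a counterexample $d$ at $\tau$ gives the counterexample $s(d)$, $\dnset d$ or $\upset d$ at $\sigma$, and the other direction is monotonicity. It is therefore enough to prove the lower bounds at one type in each wild class. We fix a wild class and a proper arrow type $\tau=\rho\to\tau'$ on a cycle in it, and write $D=\D(\tau)$.

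\subsection{Colourings}

Let $V$ and $C$ be finite sets, and let $\Sigma=\wp V$. Order words over $\Sigma$ of equal length by letterwise inclusion. A \emph{colouring} is a map $\chi:\Sigma^*\to\wp C$ which is monotone on each level $\Sigma^n$.

\begin{lemma}[Realisation]\label{real}
One can compute non-empty composites of selectors $m_z:D\rightharpoonup D$ $(z\in\Sigma)$ and formulae $\theta_\kappa\in L(\tau)$ $(\kappa\in C)$ with the following properties. For $w\in\Sigma^*$ let $m_w$ apply the maps of the letters of $w$ in order, and put
\[
\chi_d(w)=\{\kappa: m_w(d)\text{ is defined and satisfies }\theta_\kappa\}.
\]
\begin{enumerate}
\item[(i)] $\chi_d$ is a colouring for every $d\in D$.
\item[(ii)] Every colouring which is empty outside one level has the form $\chi_d$.
\item[(iii)] If the class is fertile, every colouring has the form $\chi_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
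Choose a direct path from $\tau'$ to $\tau$, with a selector and a section for each edge. Let $g$ and $s$ be the composites, so that $g\circ s=\mathrm{id}_D$.

In the fertile case we arrange that $s(\bot)\ne\bot$. Route the path through an edge out of a type witnessing fertility, and use there a section which does not preserve $\bot$:
\begin{itemize}
\item At a lifted type, use $\mathsf{up}$.
\item At a product, pair with an element $e'\neq\bot$ of the other factor.
\item At an arrow type, take inconsistent finite arguments $b_1,b_2$ and use the selector $b_1$. Send $d$ to the function with value $d$ on $\upset b_1$, a fixed value $e'\ne\bot$ on $\upset b_2$, and $\bot$ elsewhere.
\end{itemize}
Sections are monotone and injective, so the composite does not preserve $\bot$ either.

Take a finite $b\ne\bot$ in $\D(\rho)$, and put $g_0(f)=g(f(\bot))$ and $g_1(f)=g(f(b))$. For $d_0\sqsubseteq d_1$ in $D$, let $\node(d_0,d_1)\in D$ be the function with value $s(d_1)$ on $\upset b$ and $s(d_0)$ elsewhere. Then $\node$ is continuous and $g_i(\node(d_0,d_1))=d_i$. Choose a finite $e\ne\bot$ in $D$, with $e\sqsubseteq\node(\bot,\bot)$ in the fertile case.

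For a bit string $u$, let $g_u$ be the corresponding composite of $g_0$ and $g_1$. If $u\le u'$ bitwise and $g_u(d)$ is defined, then $g_{u'}(d)$ is defined and lies above it. Regard subsets of the disjoint union $V+\{\bullet\}+C$ as blocks of bits. Put $\hat z=z\cup\{\bullet\}$ and $\hat\kappa=\{\kappa\}$. Define $m_z=g_{\hat z}$, and let $\theta_\kappa$ denote $g_{\hat\kappa}^{-1}(\upset e)$. Then (i) holds.

Given a colouring $\chi$, let $X$ be the set of bit strings lying above some $\hat w\hat\kappa$ with $\kappa\in\chi(w)$. Let $Y$ be the set of prefixes of members of $X$. It is an upper set on each level. We claim that
\begin{equation}\label{XY}
\hat w\hat\kappa\in Y\iff\hat w\hat\kappa\in X\iff\kappa\in\chi(w).
\end{equation}
Suppose $\hat w\hat\kappa$ lies above a prefix of $\hat w'\hat\kappa'$, where $\kappa'\in\chi(w')$. The block $\hat\kappa$ does not contain $\bullet$, so this prefix is the whole string. Hence $w'\le w$ and $\kappa'=\kappa$, so $\kappa\in\chi(w)$. The other implications are immediate.

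In the cpo of families $(d_u)$ which are monotone on each level, take the least solution of
\[
d_u=\node(d_{u0},d_{u1})\quad(u\in Y),\qquad d_u=\bot\quad(u\notin Y).
\]
For (ii), replace the equation by $d_u=e$ when $u\in X$. Monotonicity is preserved, since $X$ is then the last level of $Y$. Let $d$ be the member of the family indexed by the empty string.

By induction on $u$, we have $g_u(d)=d_u$ for $u\in Y$, while $g_u(d)$ is $\bot$ or undefined for $u\notin Y$. In case (ii) we must exclude here the strings which properly extend a member of $X$. No string $\hat w\hat\kappa$ is excluded, since the last block of a member of $X$ contains a colour and the blocks of $\hat w$ do not. Finally, $d_u\sqsupseteq e$ for $u\in X$ in both cases. So (\ref{XY}) gives $\chi_d=\chi$.
\end{proof}

We write $\md z$ for the string of modalities corresponding to $m_z$.

\subsection{Clauses}

A \emph{clause set} $\Phi$ is a finite set of universally quantified first-order clauses
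\[
\neg(G\wedge\ell_1\wedge\dots\wedge\ell_r)\qquad(r\ge1).
\]
The $\ell_j$ are literals in uninterpreted relation symbols of positive arity. The guard $G$ is a conjunction of conditions $x=y$, $x+1=y$, $\mathit{first}(x)$ and $\mathit{last}(x)$. Models have universe $[n]=\{1,\dots,n\}$ with $n\geq1$, or $\Nat=\{1,2,\dots\}$ if $\mathit{last}$ does not occur. We use two standard codings of computations.

\begin{itemize}
\item[(F1)] It is $\Sigma^0_1$-hard to decide whether a clause set has a finite model. As in Trakhtenbrot's theorem, the clauses describe locally an $n\times n$ table of a halting Turing machine computation, with one binary relation for each possible cell content.
\item[(F2)] Let an oracle program enumerate a relation $R_X\subseteq\Nat^2$ from $X\subseteq\Nat$. One can compute a clause set without $\mathit{last}$, with $X$ and $R$ among its symbols, such that every model on $\Nat$ has $R\supseteq R_X$, and every $X$ extends to a model with $R=R_X$. For this, take one relation for each instruction of a register machine, and let the clauses generate its reachable configurations.
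\end{itemize}

By adding equations to the guards, we may assume that each atom $\alpha=R(\bar x)$ of $\Phi$ has distinct variables, and that different atoms have no variable in common. Let $V$ contain the variables, and let $C$ contain $\alpha$ and $\neg\alpha$ for each atom $\alpha$. The \emph{code} of a partial assignment $h$ of values in $[n]$ to variables is the word $h^{-1}(1)\cdots h^{-1}(n)\in\Sigma^n$. Extending $h$ increases its code. Consider these conditions on a colouring.

\begin{itemize}
\item[(C1)] The code of an assignment to exactly the variables of $\alpha$ has colour $\alpha$ or colour $\neg\alpha$.
\item[(C2)] For atoms $\alpha=R(\bar x)$ and $\beta=R(\bar y)$, possibly equal, no code of a total assignment with $h(\bar x)=h(\bar y)$ has both colours $\alpha$ and $\neg\beta$.
\item[(C3)] For each clause, no code of a total assignment satisfying $G$ has all the colours $\ell_1,\dots,\ell_r$.
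\end{itemize}

\begin{lemma}\label{clauses}
(i) Given a model on $[n]$, give $w\in\Sigma^n$ the colour $\ell$ iff $w$ lies above the code of an assignment to the variables of $\ell$ which makes $\ell$ true. This is monotone and satisfies (C1)--(C3).

(ii) A monotone map $\Sigma^n\to\wp C$ satisfying (C1)--(C3), with $n\ge1$, determines a model on $[n]$. An assignment to the variables of $\ell$ makes $\ell$ true in this model iff its code has colour $\ell$.
\end{lemma}
\begin{proof}
(i) The colours of the code of $h$ are exactly the literals whose variables are assigned by $h$ and which are true under $h$.

(ii) By (C1), an assignment to the variables of $\alpha=R(\bar x)$ has one of the colours $\alpha$, $\neg\alpha$. Passing to total extensions and using monotonicity and (C2), we see that it has only one, and that the sign depends only on $R$ and the tuple assigned. This defines $R$. If a total assignment violated a clause, its code would have all the colours $\ell_j$ by monotonicity, contradicting (C3).
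\end{proof}

Condition (C1) consists of \emph{positive constraints} $(W,F)$, meaning that each word of the regular language $W$ has some colour in $F$. Conditions (C2) and (C3) consist of \emph{negative constraints} $(W,F)$, meaning that no word of $W$ has all the colours in $F$. Given finitely many constraints, take a deterministic automaton $(Q,q_0,\delta)$ whose state after reading a word determines which constraints apply to it. Put
\[
\mathit{Pos}_q=\bigwedge_{(W,F)}\ \bigvee_{\kappa\in F}\theta_\kappa,\qquad
\mathit{Neg}_q=\bigvee_{(W,F)}\ \bigwedge_{\kappa\in F}\theta_\kappa,
\]
where $(W,F)$ ranges over the positive, respectively negative, constraints applying at $q$.

We write simultaneous fixed points as systems of equations. Beki\'c's elimination of variables turns the systems below into guarded formulae. Define
\[
\mathit{Bad}_q=_\mu \mathit{Neg}_q\vee\bigvee_{z\in\Sigma}\md z\mathit{Bad}_{\delta(q,z)} .
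\]
Then $d\models\mathit{Bad}_{q_0}$ iff $\chi_d$ violates some negative constraint.

\subsection{The Lower Bounds}

\begin{theorem}\label{pi01}
If $\sigma$ is not tame, then validity in $L_\mu(\sigma)$ is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Given $\Phi$, use the constraints (C1)--(C3) and one more colour $\mathit{on}$. Define
\begin{align*}
\mathit{Bar}_q&=_\mu(\theta_{\mathit{on}}\wedge\mathit{Pos}_q)\vee\textstyle\bigwedge_z\md z\mathit{Bar}_{\delta(q,z)},\\
\mathit{Later}&=_\mu\textstyle\bigvee_z\md z(\theta_{\mathit{on}}\vee\mathit{Later}),\\
\mathit{Twice}&=_\mu(\theta_{\mathit{on}}\wedge\mathit{Later})\vee\textstyle\bigvee_z\md z\mathit{Twice}.
\end{align*}
Thus $\mathit{Twice}$ says that some word and a proper extension of it both have colour $\mathit{on}$. By (F1), it suffices to show that
\[
\textstyle\bigwedge_z\md z\mathit{Bar}_{\delta(q_0,z)}\ \le\ \mathit{Bad}_{q_0}\vee\mathit{Twice}
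\]
is invalid iff $\Phi$ has a finite model.

Given a model on $[n]$, colour $\Sigma^n$ as in Lemma~\ref{clauses}(i), add $\mathit{on}$ throughout this level, and leave the other levels empty. By Lemma~\ref{real}(ii) this colouring is some $\chi_d$, and $d$ is a counterexample.

Conversely, let $d$ be a counterexample. The left side gives a finite set $B$ of non-empty words such that every infinite word has a prefix in $B$, and every member of $B$ has colour $\mathit{on}$ and meets the positive constraints. If words of two different lengths had colour $\mathit{on}$, so would the greatest words $V\cdots V$ of those lengths, and $d$ would satisfy $\mathit{Twice}$. Hence $B=\Sigma^n$ for some $n\ge1$. Since $d\not\models\mathit{Bad}_{q_0}$, this level satisfies (C1)--(C3). Lemma~\ref{clauses}(ii) gives a model.
\end{proof}

\begin{theorem}\label{pi12}
If $\sigma$ is fertile, then validity in $L_{\mu\nu}(\sigma)$ is $\Pi^1_2$-hard.
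\end{theorem}
\begin{proof}
Call a relation $R\subseteq\Nat^2$ \emph{terminating} if there is no infinite sequence $i_1<i_2<\cdots$ with $R(i_j,i_{j+1})$ for all $j$. Every $\Sigma^1_2$ set has the form
\[
\{n:\text{for some $X\subseteq\Nat$, the tree $T(n,X)$ has no infinite path}\},
\]
with $T(n,X)$ uniformly recursive in $X$ \cite{Rog67}. Code finite sequences so that extensions have larger codes, and apply (F2) to the parent--child relation of $T(n,X)$. This shows that it is $\Sigma^1_2$-hard to decide whether a clause set $\Phi$ without $\mathit{last}$ has a model on $\Nat$ with $R$ terminating. We reduce this problem to invalidity.

Let $\gamma=R(x,x')$ be one of the atoms. Add symbols $\mathit{in},\mathit{out}$ to $V$ and colours $\mathit{on},\mathit{cut}$ to $C$. For $I\subseteq[n]$, let $w_I\in\Sigma^n$ have the letter $\{\mathit{in}\}$ at the positions in $I$ and $\{\mathit{out}\}$ elsewhere. These words form an antichain. Add the following negative constraints to those recorded by $\mathit{Bad}$.
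\begin{itemize}
\item[(C4)] If $|I|<2$, then $w_I$ does not have colour $\mathit{cut}$.
\item[(C5)] If $i<j$ are the two largest members of $I$, then the letterwise union of $w_I$ with the code of $(x\mapsto i,\,x'\mapsto j)$ does not have both colours $\mathit{cut}$ and $\gamma$.
\end{itemize}
Obtain $\mathit{Pos}^\infty_q$ from $\mathit{Pos}_q$ by replacing each $\theta_\kappa$ with $\nu p.\,\theta_\kappa\wedge\md\varnothing p$. Define
\begin{align*}
\mathit{All}_q&=_\nu\mathit{Pos}^\infty_q\wedge\textstyle\bigwedge_z\md z\mathit{All}_{\delta(q,z)},\\
\mathit{Cut}&=\mu p.\,\nu p'.\,\theta_{\mathit{cut}}\vee\big(\md{\{\mathit{in}\}}p\wedge\md{\{\mathit{out}\}}p'\big).
\end{align*}
The formula $\mathit{All}_{q_0}$ says that every $m_w(d)$ is defined, and that each instance of (C1) is met by a colour which persists when letters $\varnothing$ are appended. Given this, $\mathit{Cut}$ says that for each infinite $I\subseteq\Nat$ there is an $n$ such that $w_{I\cap[n]}\in\Sigma^n$ has colour $\mathit{cut}$. We show that
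\[
\mathit{All}_{q_0}\wedge\mathit{Cut}\ \le\ \mathit{Bad}_{q_0}
\]
is invalid iff $\Phi$ has a model on $\Nat$ with $R$ terminating.

Given such a model, its restriction to each $[n]$ is a model, since the clauses are universal. Colour each level as in Lemma~\ref{clauses}(i), and give every word the colour $\mathit{on}$. Give the colour $\mathit{cut}$ to all words above some $w_I$ such that $|I|\ge2$ and $R(i,j)$ fails for the two largest members $i<j$ of $I$. Conditions (C4) and (C5) hold, since the words mentioned there lie above no $w_{I'}$ with $I'\neq I$. Every infinite $I$ has consecutive members $i<j$ for which $R(i,j)$ fails, and then $w_{I\cap[j]}$ has colour $\mathit{cut}$. So Lemma~\ref{real}(iii) gives a counterexample.

Conversely, let $d$ be a counterexample. By Lemma~\ref{clauses}(ii), each level $n\ge1$ of $\chi_d$ determines a model $M_n$. By persistence, $M_n$ is a substructure of $M_{n+1}$, so their union is a model on $\Nat$. Suppose that $I$ is the set of terms of an infinite increasing $R$-sequence. Some $w_{I\cap[n]}$ has colour $\mathit{cut}$. By (C4), $I\cap[n]$ has two largest members $i<j$. Since $R(i,j)$ holds in $M_n$, the code of $(x\mapsto i,\,x'\mapsto j)$ has colour $\gamma$. By monotonicity the union of the two words has both colours, contradicting (C5). So $R$ is terminating.
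\end{proof}

We have now proved Theorem~\ref{main}. Completeness is given by Theorems~\ref{complete} and~\ref{tame}. The upper bounds are Lemma~\ref{finite}, Corollary~\ref{upper} and Theorems~\ref{tame} and~\ref{barren}. The lower bounds are Theorems~\ref{pi01} and~\ref{pi12}.

\section{Variations}

We have kept the antecedent of $(\theta\to\psi)$ compact-open. One may instead allow fixed points there, as in \cite{RD26}, with the same reading: $f$ maps $\sem\theta$ into $\sem\psi$. Finite completeness does not survive this change.

\begin{proposition}
If formulae of $L_\mu$ are allowed as antecedents, there is a tame type at which validity is $\Pi^0_2$-hard.
\end{proposition}
\begin{proof}
By (F2), without an oracle, fix a clause set $\Phi$ such that $R(i,j)$ holds in all its models on $\Nat$ iff machine $i$ halts on input $j$. Let $V$ be its set of variables and $H$ its set of atoms, with $\gamma=R(x,x')\in H$. Add the valid clauses $\neg(\bar x=\bar y\wedge\alpha\wedge\neg\beta)$ corresponding to (C2). With $\mathsf B=\Oh\oplus\Oh$ the flat booleans, take the tame type
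\[
(\rec t.\,\mathsf B^V\times t)\to\mathsf B^H .
\]
Say that an input stream \emph{assigns} $i$ to a variable if the track of that variable begins with $i-1$ values $\mathsf{false}$ followed by $\mathsf{true}$. Each partial assignment is made by a least stream. Let $\phi$ be the conjunction of the following arrow formulae.
\begin{itemize}
\item For each atom $\alpha$: if the input assigns all variables of $\alpha$, then output $\alpha$ is $\mathsf{true}$ or $\mathsf{false}$.
\item For each clause: if the input assigns all variables so as to satisfy the guard, then some literal of the clause is made false by the corresponding output.
\end{itemize}
Let $\psi_i$ say that if the input assigns $i$ to $x$ and some value to $x'$, then output $\gamma$ is $\mathsf{true}$. All the antecedents are definable in $L_\mu$, since they are recognised by finite automata which read each track up to its first $\mathsf{true}$.

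A function satisfying $\phi$ determines a model of $\Phi$ through its values on least streams, by the argument of Lemma~\ref{clauses}(ii). It satisfies $\psi_i$ iff $R(i,j)$ holds in this model for all $j$. Every model arises in this way: let output $\alpha$ be the truth value of $\alpha$ once its variables are assigned, and $\bot$ otherwise. Hence $\phi\le\psi_i$ is valid iff machine $i$ is total.
\end{proof}

\section{Further Directions}

\begin{enumerate}
\item Our classification covers the types of \cite[Chapter 4]{Abr87}. We have not treated the Plotkin powerdomain of \cite{Abr91}. The Step rule discards the order on labels at $P_l$ and $P_u$, and the two-sided Egli--Milner order does not allow this.
\item We have not determined the computational complexity of entailment at tame types.
\item The finite proofs of Theorem~\ref{tame} are cyclic. It would be useful to have a complete Hilbert-style system at tame types as well. By the example in Section~3.2, it must go beyond Park's rule.
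\end{enumerate}

\end{document}
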